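\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}

\begin{document}

\begin{center}
{\bf\Large Sharp representation formulas for $L^\infty$ norms of gradient fields in continuously graded composites}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
For periodic composites with smooth inclusions, Lipton and Mengesha expressed the limit of the $L^\infty$ norm of the gradient in each phase through the cell correctors and the homogenized gradient. They conjectured the same formula for continuously graded composites, assembled from periodic blocks of size $1/k$ and period $1/n_k$. We determine when it holds, in every dimension $d\ge2$. The formula is valid for all gradations with $L^1$ modulus of continuity $\omega$, and all admissible partitions into blocks, if and only if $\omega(1/k)\log n_k\to0$. No Dini condition is needed. Without a restriction on $n_k$ the conjecture is false, even for smoothly graded spherical inclusions on a uniform cubic grid. For smooth gradations on cubic grids we also compute the limit at the critical scaling. It contains a product of matrix exponentials generated by the vertices and edges of the grid.
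\end{abstract}

\section{Introduction}

The $L^\infty$ norm is only lower semicontinuous under weak convergence. In homogenization, the resulting gap measures how strongly the microstructure concentrates an applied field. This paper computes the gap for composites whose microstructure changes gradually from place to place.

Let $\Omega\subset\R^d$, $d\ge2$, and $Y=[0,1)^d$. At each $x\in\overline\Omega$ we prescribe a $Y$-periodic arrangement of $N$ materials, with indicator functions $\chi^i(x,y)$ and conductivity $A(x,y)=\sum_i\chi^i(x,y)A_i$. To build a composite, divide $\Omega$ into blocks $\Omega_{k,l}$ of size about $1/k$, choose a sample point $x_{k,l}$ for each block, and set
\begin{equation}\label{composite}
\chi^i_k(x)=\chi^i(x_{k,l},n_kx)\quad\text{for }x\in\Omega_{k,l},\qquad A^k=\sum_i\chi^i_kA_i .
\end{equation}
The $H^1_0(\Omega)$ solutions of
\begin{equation}\label{pde}
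-\dv(A^k\nabla u_k)=f
\end{equation}
converge weakly to the solution $u^H$ of $-\dv(A^H\nabla u^H)=f$. Here $A^H(x)=\int_YA(x,y)P(x,y)\,dy$ and $Pe_j=e_j+\nabla_y\phi^j$, where $\phi^j(x,\cdot)$ is the periodic, mean zero solution of $\dv_y(A(e_j+\nabla_y\phi^j))=0$. The modulation functions of Lipton \cite{Lipton} are
\[
M^i(x,\xi)=\|\chi^i(x,\cdot)P(x,\cdot)\xi\|_{L^\infty(Y)},\qquad
\MM^i(\nabla u^H)(x)=M^i(x,\nabla u^H(x)).
\]
The question is whether, for open sets $S\Subset\Omega$,
\begin{equation}\label{formula}
\lim_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty(S)}=\|\MM^i(\nabla u^H)\|_{L^\infty(S)} .
\end{equation}

Lipton and Mengesha \cite[\S4.2]{LM} proved \eqref{formula} for smooth inclusions when there is no gradation and $f=0$. For graded media they obtained a lower bound, and an upper bound along a subsequence outside unspecified sets of small measure. They conjectured \cite[\S6]{LM} that \eqref{formula}, with a limit superior on the left, holds for graded composites whose inclusions have $C^{1,\alpha}$ boundaries.

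Let $\omega$ be a modulus of continuity for $x\mapsto\chi^i(x,\cdot)\in L^1(Y)$. We show that \eqref{formula} holds for loads $f\in L^q$, $q>d$, whenever
\begin{equation}\label{sharp}
\lim_{k\to\infty}\omega(1/k)\log n_k=0 .
\end{equation}
For every $\omega$ and every sequence $n_k$ violating \eqref{sharp}, we construct a counterexample with well separated spherical inclusions. These are Theorems \ref{main} and \ref{necessary}.

In particular, the formula can fail because the microstructure is too fine. Where several blocks meet, the small jumps of the effective conductivity create a weak corner singularity, which is cut off only at the scale of the period. For smooth gradations on cubic grids, Theorem \ref{critical} gives the resulting amplification exactly. For instance, take spheres graded so that $A^H=a_0e^{\mu x_1x_2}I$, $\mu>0$, cubic blocks sampled at their centers, and $\nabla u^H=e_1+e_2$ on $S$. Then
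\begin{equation}\label{example}
\lim_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty(S)}=e^{\mu\tau/(2\pi)}\|\MM^i(\nabla u^H)\|_{L^\infty(S)}
\quad\text{if}\quad\frac{\log n_k}{k^2}\to\tau\in[0,\infty].
\end{equation}

The periodic result of \cite{LM} rests on the uniform Lipschitz estimate of Avellaneda and Lin \cite{AL}, extended to inclusions by Li and Nirenberg \cite{LN} following Li and Vogelius \cite{LV}. Niu, Shen and Xu \cite{NSX} proved large-scale Lipschitz estimates for locally periodic coefficients that are H\"older continuous in the slow variable, uniformly in the fast one; see \cite{SXZ} for infinitely many scales. That hypothesis excludes both inclusions of varying shape and jumps between blocks. A fixed interface between two microstructures is treated in \cite{JR,Zhuge}, a fixed corner of the domain in \cite{JRS}, and corrector approximations in Sobolev norms for piecewise locally periodic media in \cite{Senik}. In \eqref{composite} the number of interfaces and corners tends to infinity. Moreover, \eqref{sharp} allows moduli that are not Dini, and without the Dini condition even the homogenized equation has no general Lipschitz estimate \cite{JMV}.

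Our method follows the average of $\nabla u_k$ over a ball as the radius decreases to the period. The idea that such averages obey a differential equation in the logarithm of the radius is taken from Maz'ya and McOwen \cite{MM}, who used it for a single operator with square-Dini coefficients. We combine it with the oscillating test functions of Murat and Tartar \cite{MT} and with compactness arguments in the spirit of \cite{AL}. The singularities at intersecting interfaces go back to Kellogg \cite{Kellogg}.

Section 2 gives the hypotheses and the first two theorems. Section 3 studies local averages, and section 4 proves that \eqref{sharp} is sufficient. Section 5 computes the effect of a corner and proves necessity. Section 6 treats the critical scalings, and section 7 records the consequence for optimal design.

\section{Mathematical background and the local representation formula}

Throughout, $\Omega$ is a bounded Lipschitz domain, $f\in L^q(\Omega)$ with $q>d$, and the $A_i$ are symmetric with $0<\lambda I\le A_i\le\Lambda I$. We write $h=1/k$ and $\e=1/n_k$. Constants $C,c$ and a small exponent $0<\kappa<1-d/q$ do not depend on $k$. Fix $\alpha,\rho\in(0,1)$ and $C_0\geq 1$.

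\begin{definition}
A configuration $(\chi^1,\dots,\chi^N)$ is regular at $y_0$ if the following holds in some Cartesian coordinates. There is a function on $\R^{d-1}$, whose gradient has $C^\alpha$ norm at most $C_0$, such that each $\chi^i$ is constant on each of the two parts into which its graph divides $B(y_0,\rho)$. One part may be empty.
\end{definition}

Let $D$ be either part, $a=\sum\chi^iA_i$, and $-\dv(a\nabla w)=g$ in $B(y_0,\rho)$. We use the transmission estimate
\begin{equation}\label{schauder}
\|\nabla w\|_{C^\kappa(D\cap B(y_0,\rho/2))}\le C\big(\|w\|_{L^2(B(y_0,\rho))}+\|g\|_{L^q(B(y_0,\rho))}\big).
\end{equation}
It follows from \cite[Theorem 1.1]{LN} on writing $g$ as the divergence of a H\"older continuous field.

Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$. Our standing hypotheses are these.
\begin{itemize}
\item[(H1)] $\sum_i\|\chi^i(x,\cdot)-\chi^i(x',\cdot)\|_{L^1(Y)}\le\omega(|x-x'|)$ for $x,x'\in\overline\Omega$.
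\item[(H2)] For each $x\in\overline\Omega$, the periodic configuration $\chi^i(x,\cdot)$ contains every phase and is regular at every point.
\item[(H3)] $n_k\ge k$, the blocks are measurable, $\Omega_{k,l}\subset B(x_{k,l},C_0h)$, and a ball of radius $\e$ meets at most $C_0$ blocks.
\end{itemize}
We call the composite regular at $x$ if $y\mapsto\chi_k^i(\e y)$ is regular at $x/\e$. Regularity at all points expresses the hypothesis of the conjecture that the inclusions have $C^{1,\alpha}$ boundaries. It holds on $S\Subset\Omega$, for large $k$, under the condition
\begin{itemize}
\item[(P)] one fixed phase fills the $\rho$-neighborhood of $\partial Y$ for every $x$, and the blocks are unions of whole period cells, intersected with $\Omega$.
\end{itemize}
We also allow partitions that cut through inclusions, provided the resulting irregular points are left out of the norm.

\begin{theorem}\label{main}
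Assume \eqref{sharp}. Let $S\Subset\Omega$ be open, with $|S\cap B(x,r)|\ge cr^d$ for $x\in S$ and $r\le1$. Suppose the composite is regular at every point of $S\setminus E_k$, where $E_k$ is measurable and $|E_k|\to0$. Then for $i=1,\dots,N$,
\begin{equation}\label{mainformula}
\lim_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty(S\setminus E_k)}=\|\MM^i(\nabla u^H)\|_{L^\infty(S)}\quad\text{in }[0,\infty].
\end{equation}
In particular, \eqref{formula} holds if the composite is regular throughout $S$.

If in addition $\int_0^1\omega(t)\,dt/t<\infty$, then $S\Subset\Omega$ may be any open set, and the $u_k$ may be any solutions of \eqref{pde} converging weakly in $H^1(\Omega)$ to $u^H$.
\end{theorem}

The choice $\omega=0$ gives the periodic formula. For H\"older gradations of exponent $\beta$, condition \eqref{sharp} reads $\log n_k=o(k^\beta)$. It cannot be weakened for any modulus.

\begin{theorem}\label{necessary}
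Let $d\ge2$, and let $\omega$ and $n_k\ge k$ satisfy $\limsup_k\omega(1/k)\log n_k>0$. There exist a graded array of balls with two isotropic phases, partitions into cubes, a bounded $f$ and a ball $S$, such that {\rm(H1)--(H3)} and {\rm(P)} hold and
\[
\limsup_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty(S)}>\|\MM^i(\nabla u^H)\|_{L^\infty(S)},\qquad i=1,2 .
\]
\end{theorem}

We record some consequences of the hypotheses. By \eqref{schauder}, solutions of $-\dv(A(x,\cdot)\nabla w)=g$ satisfy
\begin{equation}\label{lip}
\|\nabla w\|_{L^\infty(B_s)}\le C\big(\|w\|_{L^2(B_{2s})}+\|g\|_{L^q(B_{2s})}\big),\qquad1\le s\le4,
\end{equation}
on any pair of concentric balls. Thus $P$ and $\phi^j$ are bounded. The cell equations give
\[
A^H(x)-A^H(x')=\int_YP(x',y)^T\big(A(x,y)-A(x',y)\big)P(x,y)\,dy ,
\]
so $A^H$ has modulus of continuity $C\omega$. By (H1) and (H3),
\begin{equation}\label{defect}
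\fint_{B(z,4\e)}|\chi^i_k(y)-\chi^i(x,y/\e)|\,dy\le C\omega(|z-x|+h)\quad\text{if }B(z,4\e)\subset\Omega .
\end{equation}
Finally, we show in the Appendix that
\begin{equation}\label{Mprop}
M^i\text{ is continuous on }\overline\Omega\times\R^d\quad\text{and}\quad M^i(x,\xi)\ge c|\xi| .
\end{equation}

\section{Local averages of gradient fields}

In this section $u_k$ is any sequence of solutions of \eqref{pde} that is bounded in $H^1(\Omega)$, and \eqref{sharp} is not assumed. We extend gradients by zero outside $\Omega$ and put
\[
G_k(x,r)=1+\Big(\fint_{B(x,r)}|\nabla u_k|^2\Big)^{1/2}.
\]

\subsection{The averaged constitutive law}

To reach the sharp condition we need errors that are linear in $\omega$, whereas the Cauchy--Schwarz inequality gives only $\omega^{1/2}$. The next lemma supplies the improvement. It is related to the small volume estimates of Capdeboscq and Vogelius \cite{CV}.

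\begin{lemma}\label{linear}
Let $a$ be a translate of $A(x,\cdot)$, and let $b$ be any measurable symmetric coefficient with $\lambda I\le b\le\Lambda I$. If $-\dv(b\nabla w)=g$ in $B_4$, then
\[
\int_{B_1}|b-a||\nabla w|\le C\|b-a\|_{L^1(B_4)}\big(\|\nabla w\|_{L^2(B_4)}+\|g\|_{L^q(B_4)}\big).
\]
\end{lemma}

\begin{proof}
Normalize the last factor to one and $w$ to have mean zero. Put $\mu=\|b-a\|_{L^1(B_4)}$ and $F=1_{B_4}(b-a)\nabla w$, so that $\|F\|_{L^1}\le C\mu^{1/2}$. Let $z\in H^1_0(B_8)$ solve $-\dv(a\nabla z)=\dv F$. Then $\|z\|_{H^1}\le C$, and $v=w-z$ solves $-\dv(a\nabla v)=g$ in $B_4$. By \eqref{lip}, $|\nabla v|\le C$ on $B_2$.

Let $\varphi\in H_0^1(B_8)$ solve $-\dv(a\nabla\varphi)=\sgn z$. By \eqref{lip}, $|\nabla\varphi|\le C$ on $B_4$, and so $\|z\|_{L^1}=-\int F\cdot\nabla\varphi\le C\mu^{1/2}$.

In $B_2$ we also have $-\dv(b\nabla z)=\dv((b-a)\nabla v)$. The $H^1_0(B_2)$ solution $z_0$ of this equation has norm at most $C\mu^{1/2}$. Local boundedness and Caccioppoli's inequality give
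\[
\|\nabla(z-z_0)\|_{L^2(B_1)}\le C\|z-z_0\|_{L^1(B_2)}\le C\mu^{1/2}.
\]
Hence $\int_{B_1}|b-a|(|\nabla v|+|\nabla z|)\le C\mu$.
\end{proof}

\begin{lemma}\label{flux}
Let $x\in\overline\Omega$ and $a=A(x,\cdot/\e)$. For Lipschitz $\varphi$ with compact support in $\Omega$,
\begin{equation}\label{tartar}
\Big|\int\varphi\,(A^k-A^H(x))\nabla u_k\Big|\le C\int|\varphi||A^k-a||\nabla u_k|+C\e\int\big(|\nabla\varphi||\nabla u_k|+|\varphi f|\big).
\end{equation}
If $r\ge\e$, $B(x,5r)\subset\Omega$, and $\varphi=r^{-d}\Phi((\cdot-x)/r)$ with $\Phi\in C^1_c(B_1)$, then
\begin{equation}\label{law}
\Big|\int\varphi\,(A^k-A^H(x))\nabla u_k\Big|\le C\|\Phi\|_{C^1}\Big(\omega(r+h)+\frac\e r\Big)G_k(x,5r).
\end{equation}
\end{lemma}

\begin{proof}
Test \eqref{pde} with $\e\varphi\,\phi^j(x,\cdot/\e)$. Up to errors allowed in \eqref{tartar}, this shows that $\int\varphi A^k\nabla u_k\cdot e_j$ equals $\int\varphi A^k\nabla u_k\cdot P(x,\cdot/\e)e_j$, and hence $\int\varphi\nabla u_k\cdot aP(x,\cdot/\e)e_j$.

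The periodic field $V=A(x,\cdot)P(x,\cdot)e_j-A^H(x)e_j$ is bounded, divergence free and of mean zero. Therefore $V_m=\sum_l\partial_l\Sigma_{ml}$, where $\Sigma_{ml}=\Delta^{-1}(\partial_lV_m-\partial_mV_l)$ is bounded and skew symmetric. By skew symmetry,
\[
\int\varphi\nabla u_k\cdot V(\cdot/\e)=-\e\sum_{m,l}\int\Sigma_{ml}(\cdot/\e)\,\partial_l\varphi\,\partial_mu_k .
\]
This proves \eqref{tartar}.

For $z\in B(x,r)$, Lemma \ref{linear} at scale $\e$ and \eqref{defect} give
\[
\fint_{B(z,\e)}|A^k-a||\nabla u_k|\le C\omega(r+h)\,G_k(z,4\e).
\]
Average over $z\in B(x,r)$ and use $\fint_{B(x,r)}|f|\le C/r$ to obtain \eqref{law}.
\end{proof}

\subsection{From averages to pointwise values}

Fix a sequence $x_k\to x\in\Omega$ and define
\[
\xi_k(r)=\fint_{B(x_k,r)}\nabla u_k,\qquad m_k=\sup_{r\ge\e}G_k(x_k,r)\in[1,\infty).
\]
We do not know in advance that $m_k$ is bounded, so errors will be measured relative to $m_k$. A sequence of radii is called \emph{intermediate} if $r_k\to0$ and $r_k/\e\to\infty$.

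\begin{lemma}\label{blowup}
If $r_k$ is intermediate, then $(\nabla u_k(x_k+r_k\,\cdot)-\xi_k(r_k))/m_k\rightharpoonup0$ in $L^2_{loc}(\R^d)$. The convergence is strong if $\xi_k(r_k)=o(m_k)$.
\end{lemma}

\begin{proof}
Let
\begin{equation}\label{rescale}
v_k(y)=\frac{u_k(x_k+r_ky)-c_k}{r_km_k},\qquad\text{with $c_k$ chosen so that }\int_{B_1}v_k=0 .
\end{equation}
Then $\fint_{B_T}|\nabla v_k|^2\le1$ for $T\ge1$, and the right side of the equation for $v_k$ tends to zero in $L^q$. By \eqref{law} with $r=Tr_k$, every weak limit $v$ solves $\dv(A^H(x)\nabla v)=0$ in $\R^d$. By Liouville's theorem $\nabla v$ is constant, and it equals the corresponding limit of $\xi_k(r_k)/m_k$. If this limit is zero, then $v_k\to0$ in $L^2_{loc}$, and Caccioppoli's inequality gives strong convergence.
\end{proof}

It follows that the choice of averaging kernel does not matter. If the functions $\Phi_k$ lie in a compact subset of $L^2(B_T)$ and $r_k$ is intermediate, then
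\begin{equation}\label{kernel}
\int_{B_T}\Phi_k(y)\nabla u_k(x_k+r_ky)\,dy=\Big(\int_{B_T}\Phi_k\Big)\xi_k(r_k)+o(m_k).
\end{equation}

\begin{lemma}\label{close}
Suppose that
\begin{itemize}
\item[\rm(i)] $|\xi_k(r_k)|\le C+o(m_k)$ for every intermediate sequence $r_k$;
\item[\rm(ii)] for some $p\in\R^d$ and some intermediate sequence $s_k$, we have $\xi_k(r_k)=p+o(m_k)$ for every intermediate sequence $r_k\le s_k$.
\end{itemize}
Then $m_k$ is bounded and
\begin{equation}\label{micro}
\nabla u_k(x_k+\e y)-P(x,x_k/\e+y)p\to0\quad\text{in }L^2_{loc}(\R^d).
\end{equation}
If $|E_k\cap(x_k+\e Y)|=o(\e^d)$, then
\begin{equation}\label{low}
\liminf_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty((x_k+\e Y)\setminus E_k)}\ge M^i(x,p).
\end{equation}
If the composite is regular at $x_k$, and $x_k$ is a Lebesgue point of $\nabla u_k$ and a density point of phase $i$, then
\begin{equation}\label{up}
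\limsup_{k\to\infty}|\nabla u_k(x_k)|\le M^i(x,p).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to argue along a further subsequence of any given subsequence. Define $v_k$ by \eqref{rescale} with $r_k=\e$. We may assume that $v_k\rightharpoonup v$ in $H^1_{loc}$ and that $x_k/\e\to y_0$ modulo $\mathbb Z^d$. By \eqref{defect},
\begin{equation}\label{chiconv}
\chi^i_k(x_k+\e\,\cdot)\to\chi^i(x,y_0+\cdot)\quad\text{in }L^1_{loc}.
\end{equation}
Hence $\dv(A(x,y_0+\cdot)\nabla v)=0$. Caccioppoli's inequality for $v_k-v$ shows that $v_k\to v$ strongly in $H^1_{loc}$.

We identify $v$ by the Liouville argument for periodic operators (cf.\ \cite{MS}). Each difference $v(\cdot+e_j)-v$ is an entire solution whose mean squares over $B_T$ are bounded as $T\to\infty$. By De Giorgi--Moser theory it is bounded, and hence constant. Thus $\nabla v=P(x,y_0+\cdot)\bar p$ for some $\bar p$. If $T_k\to\infty$ slowly enough, then $T_k\e\le s_k$ and $\xi_k(T_k\e)/m_k\to\bar p$. By (ii), $\bar p=\lim p/m_k$.

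Suppose $m_k\to\infty$, so that $\bar p=0$. Choose $r_k\ge\e$ with $G_k(x_k,r_k)\ge m_k/2$. The energy bound forces $r_k\to0$, and the strong convergence $\nabla v_k\to0$ forces $r_k/\e\to\infty$. Now (i) and Lemma \ref{blowup} give $G_k(x_k,r_k)=o(m_k)$, a contradiction. So $m_k$ is bounded, and \eqref{micro} follows.

The bound \eqref{low} follows from \eqref{micro}, \eqref{chiconv} and lower semicontinuity of the $L^\infty$ norm. For \eqref{up}, fix $s<\rho/2$. After rescaling, the origin lies in the closure of a side $D_k$ of the interface occupied by phase $i$, and $|D_k\cap B_s|\ge cs^d$. By \eqref{schauder}, \eqref{micro} and \eqref{chiconv},
\[
|\nabla u_k(x_k)|\le Cs^\kappa+\fint_{D_k\cap B_s}|(\chi^i_k\nabla u_k)(x_k+\e y)|\,dy\le Cs^\kappa+M^i(x,p)+o(1).
\]
Let $k\to\infty$ and then $s\to0$.
\end{proof}

\subsection{Variation of the average with the radius}

Fix a smooth $Z\ge0$ on $[0,\infty)$, supported in $[0,1/\Lambda)$, with $\int_{\R^d}Z(|y|^2)\,dy=1$. For a constant symmetric matrix $\lambda I\le\bar A\le\Lambda I$, set
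\[
\zeta(y)=\frac{Z(\bar A^{-1}y\cdot y)}{\sqrt{\det\bar A}},\qquad
\psi(y)=-\frac1{2\sqrt{\det\bar A}}\int_{\bar A^{-1}y\cdot y}^\infty Z(t)\,dt .
\]
Both functions belong to $C^\infty_c(B_1)$, and $\int\zeta=1$. With $\zeta_r=r^{-d}\zeta(\cdot/r)$ and $\psi_r=r^{2-d}\psi(\cdot/r)$ we have
\begin{equation}\label{psi}
\bar A\nabla\psi_r=y\zeta_r,\qquad-r\partial_r\zeta_r=\dv(y\zeta_r).
\end{equation}

Take $\bar A=A^H(x_k)$, place the origin at $x_k$, and let $\tilde\xi_k(r)=\int\zeta_r\nabla u_k$. Two integrations by parts and \eqref{pde} give
\[
-r\tilde\xi_k'(r)=\int\nabla^2\psi_r\,\bar A\nabla u_k=\int\nabla^2\psi_r\,(\bar A-A^k)\nabla u_k+\int f\nabla\psi_r .
\]
The last term is $O(r^\kappa)$, and \eqref{law} applies to the preceding one. Fix $r_0<\dist(x,\partial\Omega)/10$. For large $k$ and $\e\le r\le r'\le r_0$ we obtain
\begin{equation}\label{drift}
|\tilde\xi_k(r)-\tilde\xi_k(r')|\le Cm_k\Big(\int_r^{r'}\omega(t+h)\frac{dt}t+\frac\e r+(r')^\kappa\Big).
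\end{equation}
By \eqref{kernel}, $\tilde\xi_k(r_k)=\xi_k(r_k)+o(m_k)$ for intermediate $r_k$.

\section{Upper and lower bounds for continuously graded microstructures}

We now verify the hypotheses of Lemma \ref{close} and prove Theorem \ref{main}. We begin with an error estimate that does not require \eqref{sharp}. Let $\eta$ be a standard mollifier supported in $B_1$, and put
\[
\ell=\sqrt\e,\qquad\gamma_k=\omega(\ell+h)+\ell^\kappa,\qquad z_k=\eta_\ell*u_k-u^H .
\]

\begin{lemma}\label{rate}
Let $u_k$ and $u^H$ be the $H^1_0(\Omega)$ solutions. At distance more than $5\ell$ from $\partial\Omega$,
\begin{equation}\label{zeq}
-\dv(A^H\nabla z_k)=\dv F_k,\qquad|F_k(y)|\le C\gamma_kG_k(y,5\ell).
\end{equation}
Moreover $\|\nabla z_k\|_{L^2(\Omega')}\le C\gamma_k$ for each $\Omega'\Subset\Omega$ and all large $k$.
\end{lemma}

\begin{proof}
Mollifying \eqref{pde} gives the equation, with
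\[
F_k(y)=\eta_\ell*(A^k\nabla u_k)(y)-A^H(y)\,\eta_\ell*\nabla u_k(y)-\int_0^1\!\!\int y'\eta_\ell(y')f(y-ty')\,dy'dt .
\]
The difference of the first two terms is estimated by \eqref{law}, and the third term is $O(\ell^{1-d/q})$. In particular $\|F_k\|_{L^2}\le C\gamma_k$.

Apply Caccioppoli's inequality with a cutoff that rises from $0$ to $1$ between the distances $6\ell$ and $7\ell$ from $\partial\Omega$. This gives
\[
\|\nabla z_k\|_{L^2(\Omega')}\le C\gamma_k+C\ell^{-1}\big\||u_k|+|u^H|\big\|_{L^2(\Omega\cap\{\dist(\cdot,\partial\Omega)<8\ell\})}.
\]
By the global Meyers estimate \cite{Meyers,Groger}, $u_k$ and $u^H$ are bounded in $W_0^{1,s}(\Omega)$ for some $s>2$. By the Hardy and H\"older inequalities, the last term is at most $C\ell^{1/2-1/s}$. We take $\kappa\le1/2-1/s$.
\end{proof}

Since $\gamma_k\to0$, the lemma also confirms that $A^k$ G-converges to $A^H$ under (H1)--(H3).

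\subsection{Dini gradations}

Suppose $\int_0^1\omega(t)\,dt/t<\infty$, and let $u_k\rightharpoonup u^H$ be any solutions of \eqref{pde}. As $A^H$ is Dini continuous and $f\in L^q$, the field $\nabla u^H$ is continuous in $\Omega$; see \cite{DK}. In \eqref{drift}, use $\omega(t+h)\le\omega(t)+\omega(h)$. For fixed $r'$, the vector $\tilde\xi_k(r')$ converges to an average of $\nabla u^H$ over $B(x,r')$. Letting first $k\to\infty$ and then $r'\to0$, we find
\begin{equation}\label{dini}
\xi_k(r_k)=\nabla u^H(x)+o(m_k)\quad\text{if $r_k$ is intermediate and }\omega(h)\log(1/r_k)\to0 .
\end{equation}
Under \eqref{sharp}, Lemma \ref{close} therefore applies to every sequence $x_k\to x\in\Omega$, with $p=\nabla u^H(x)$.

\subsection{General gradations}

We return to the $H^1_0$ solutions and write $\xi^H(y,r)=\fint_{B(y,r)}\nabla u^H$. These averages need not converge as $r\to0$. We show that $\xi_k$ follows them nonetheless.

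\begin{lemma}\label{track}
Under \eqref{sharp}, every intermediate sequence satisfies
\[
\xi_k(r_k)=\xi^H(x_k,\max(r_k,\ell))+o(m_k).
\]
\end{lemma}

\begin{proof}
Since $n_k\ge k$ for all $k$, condition \eqref{sharp} implies $\omega(t)\log(1/t)\to0$ as $t\to0$. Consequently $\gamma_k\log n_k\to0$.

Let $R_j=\theta^jr_0$, with $\theta\in(0,1/2)$ to be fixed. Let $p_j$ be the mean of $\nabla z_k$ over $B(x_k,R_j)$, and let $d_j$ be the root mean square of $\nabla z_k-p_j$ there. For $R_j\ge\ell$, the root mean square of $F_k$ on this ball is at most $C\gamma_km_k$. Compare $z_k$ with the solution of $\dv(A^H(x_k)\nabla v)=0$ having the same boundary values. The energy estimate and interior regularity for $v$ give, for a fixed small $\theta$,
\[
d_{j+1}\le\tfrac12d_j+C\omega(R_j)(|p_j|+d_j)+C\gamma_km_k,\qquad|p_{j+1}|\le|p_j|+\theta^{-d/2}d_j .
\]
Thus $W_j=|p_j|+2\theta^{-d/2}d_j$ satisfies
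\[
W_{j+1}\le(1+C_1\omega(R_j))W_j+C_1\gamma_km_k ,
\]
with $C_1$ independent of $r_0$. Because $\omega(t)\log(1/t)\to0$, we can fix $r_0\le\theta$ so small that $C_1\omega(R_j)\le1/(2j+2)$ for all $j\ge0$. By induction,
\[
W_j\le(j+1)(W_0+2C_1\gamma_km_k)\quad\text{as long as }R_j\ge\ell .
\]
Here $j\le C\log n_k$, and $W_0\le C\gamma_k$ by Lemma \ref{rate}. Hence
\[
\sup_{\ell\le r\le r_0}\fint_{B(x_k,r)}|\nabla z_k|\le C\gamma_km_k\log n_k=o(m_k).
\]
Together with \eqref{kernel}, applied to the kernels $|B_1|^{-1}1_{B_1}*\eta_{\ell/r_k}$, this proves the lemma for $r_k\ge\ell$. For $r_k\le\ell$, estimate \eqref{drift} gives
\[
|\tilde\xi_k(r_k)-\tilde\xi_k(\ell)|\le Cm_k(\gamma_k\log n_k+\e/r_k)=o(m_k).\qedhere
\]
\end{proof}

Thus Lemma \ref{close} applies, with $s_k=\ell$, whenever $\xi^H(x_k,r)$ is bounded in $k$ and $r$ and $\xi^H(x_k,\ell)\to p$.

\begin{lemma}\label{vmo}
Let $S$ satisfy the density condition of Theorem \ref{main}, and let $\nabla u^H\in L^\infty(S)$. Then $\xi^H(y,r)$ is bounded for $y\in S$ and $r>0$. Moreover $\fint_{B(y,r)}|\nabla u^H-\xi^H(y,r)|^2\to0$ as $r\to0$, uniformly for $y\in S$.
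\end{lemma}

\begin{proof}
Define $G^H$ like $G_k$, with $u^H$ in place of $u_k$. Let $y_j\in S$, $r_j\to0$ and $\mu_j=\sup_{r\ge r_j}G^H(y_j,r)$. Rescale as in Lemma \ref{blowup}. Along a subsequence the rescaled coefficients converge locally uniformly to a constant matrix, so the gradients converge strongly. This gives
\begin{equation}\label{Hblow}
\big(\nabla u^H(y_j+r_j\,\cdot)-\xi^H(y_j,r_j)\big)/\mu_j\to0\quad\text{in }L^2(B_1).
\end{equation}
Restricting \eqref{Hblow} to the rescaled copy of $S$ gives $|\xi^H(y_j,r_j)|\le C+o(\mu_j)$. Hence $G^H(y_j,r_j)\le C+o(\mu_j)$.

If $G^H$ were unbounded on $S\times(0,\infty)$, we could choose $y_j$ and $r_j$ with $G^H(y_j,r_j)\ge\mu_j/2\to\infty$. Necessarily $r_j\to0$, and we would have a contradiction. So $G^H$ is bounded there, and \eqref{Hblow} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For the lower bound, pass to a subsequence realizing the limit inferior. The functions $x\mapsto\e^{-d}|E_k\cap(x+\e Y)|$ have integral $|E_k|$, so along a further subsequence they tend to zero almost everywhere. Let $x\in S$ be such a point and a Lebesgue point of $\nabla u^H$, and take $x_k=x$. By \eqref{dini} or Lemma \ref{track}, Lemma \ref{close} applies with $p=\nabla u^H(x)$. By \eqref{low}, the limit inferior is at least $M^i(x,\nabla u^H(x))$. This holds for almost every $x\in S$.

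For the upper bound, we may assume that the right side of \eqref{mainformula} is finite and that the limit superior is positive. By \eqref{Mprop}, $\nabla u^H\in L^\infty(S)$. Along a subsequence, choose points $x_k\in S\setminus E_k$ as in \eqref{up}, such that $|\nabla u_k(x_k)|$ tends to the limit superior and $x_k\to x\in\overline S$. In the Dini case, \eqref{up} and the continuity of $M^i$ and $\nabla u^H$ finish the proof.

In the general case, Lemma \ref{vmo} allows us to assume $\xi^H(x_k,\ell)\to p$, and \eqref{up} bounds the limit superior by $M^i(x,p)$. By Lemma \ref{vmo} and the density condition, there are points $x_k'\in S\cap B(x_k,\ell)$, outside any prescribed null set, with $\nabla u^H(x_k')\to p$. Hence $M^i(x,p)\le\|\MM^i(\nabla u^H)\|_{L^\infty(S)}$.
\end{proof}

We add two remarks. First, if $k$ runs only through a subsequence of the integers, the proof is unchanged provided $\omega(t)\log(1/t)\to0$. Second, the proofs of \eqref{micro}, \eqref{low} and \eqref{dini} use (H2) only through \eqref{lip}, which also holds for the touching inclusions of \cite{LV,LN}. Without gradation, the field in \eqref{micro} is the gradient of a solution, so \eqref{lip} makes the convergence locally uniform. Thus the periodic formula is recovered for those geometries too.

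\section{Field amplification at corners of the partition}

Near a junction of blocks, the inequality \eqref{drift} can be replaced by an asymptotic differential equation. We derive it and use it to prove Theorem \ref{necessary}.

\subsection{A single corner}

For a matrix function $B$ that is constant on each coordinate orthant, define
\begin{equation}\label{Rdef}
\RR[\bar A,B]=-\int\nabla^2\psi(y)B(y)\,dy=\int_{|\theta|=1}\nabla^2\Gamma(\theta)B(\theta)\,d\theta ,
\end{equation}
where $\Gamma$ is the fundamental solution of $-\dv(\bar A\nabla\,\cdot)$. The second equality follows from $\int_0^\infty\nabla\psi_r\,dr/r=-\nabla\Gamma$.

Write $\sigma_j=\sgn y_j$ and $J_{jl}=e_j\otimes e_l+e_l\otimes e_j$. Since $\nabla^2\psi$ is even and has integral zero, $\RR$ vanishes when $B$ depends on at most one $\sigma_j$. For a scalar $a$ and $j\ne l$,
\begin{equation}\label{Riso}
\RR[aI,\sigma_j\sigma_lI]=\frac2{\pi a}J_{jl}.
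\end{equation}
Indeed, by parity only the entries $(j,l)$ and $(l,j)$ survive. By \eqref{psi} they equal $\frac2a\int_{\{y_j=0\}}|y_l|\zeta$. This integral is $1/\pi$, because the marginal of $\zeta$ in the $(y_j,y_l)$ plane is radial and has mass one.

\begin{lemma}\label{corner}
Let $x_k\to x\in\Omega$, let $r_k^-\le r_k^+$ be intermediate sequences, and let $|x_k'-x_k|\le Cr_k^-$. Suppose that on each orthant of $B(x_k',r_k^+)$ we have $A^k=A(z,\cdot/\e)$ for a single point $z$. Let $H_k(y)$ be the value $A^H(z)$ for the orthant containing $x_k'+y$. Suppose that
\[
H_k=w_k\bar A_k+\delta_k(B+o(1)),\qquad w_k(y)=\prod_{j=1}^dw_{k,j}(\sigma_j),
\]
where $\lambda I\le\bar A_k\le\Lambda I$, $\bar A_k\to A^H(x)$, $w_{k,j}(\pm1)\to1$ and $\delta_k>0$. Assume that either all $w_{k,j}\equiv1$, or $\bar A_k$ is a multiple of $I$. If $\delta_k\log(r_k^+/r_k^-)\to t<\infty$, then
\[
\xi_k(r_k^-)=e^{t\RR}\,\xi_k(r_k^+)+o(m_k),\qquad\RR=\RR[A^H(x),B].
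\]
\end{lemma}

\begin{proof}
Place the origin at $x_k'$, build $\zeta$ and $\psi$ from $\bar A_k$, and drop the index $k$ from $w_k$, $w_{k,j}$ and $u_k$. Put $\hat w_j=w/w_j$, and define $X(r)\in\R^d$ by
\[
X_j(r)=\int\hat w_j\zeta_r\,\partial_ju .
\]
Let $V=y\zeta_r=\bar A_k\nabla\psi_r$. For $l\ne j$, the function $\hat w_jV_l$ is Lipschitz in $(y_j,y_l)$, because $\hat w_j$ does not depend on $y_j$ and $V_l$ vanishes where $y_l=0$. Integration by parts in these two variables gives
\[
\int\hat w_j\,(\partial_lV_l\,\partial_ju-\partial_jV_l\,\partial_lu)=0 .
\]
The function $\varphi_j=\partial_j\psi_r/w_j$ is also Lipschitz, since either $w_j\equiv1$ or $\partial_j\psi_r$ vanishes where $y_j=0$. Using \eqref{psi} and testing \eqref{pde} with $\varphi_j$, we obtain
\begin{equation}\label{exact}
-rX_j'(r)=\int\hat w_j\,\partial_jV\cdot\nabla u=\int\nabla\varphi_j\cdot(w\bar A_k-A^k)\nabla u+\int f\varphi_j .
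\end{equation}

Let $r_k^-\le r\le r_k^+$. On each orthant $O$, apply \eqref{tartar} at the corresponding point $z$ to the components of $\vartheta\nabla\varphi_j$, where $\vartheta=\min(1,\dist(\cdot,\R^d\setminus O)/\e)$. The first term on the right of \eqref{tartar} vanishes. The part of $O\cap B_r$ where $\vartheta<1$ has measure at most $C\e r^{d-1}$. By the Cauchy--Schwarz inequality, replacing $A^k$ by $H_k$ in \eqref{exact} therefore costs at most $C(\e/r)^{1/2}m_k$.

Every sequence of radii in $[r_k^-,r_k^+]$ is intermediate. So \eqref{kernel} gives, uniformly on this interval,
\[
X(r)=\xi_k(r)+o(m_k),\qquad-\int\nabla\varphi_j\cdot B\nabla u=(\RR\xi_k(r))_j+o(m_k).
\]
It follows that
\[
-rX'(r)=\delta_k\RR X(r)+m_k\big(o(\delta_k)+O((\e/r)^{1/2}+r^\kappa)\big).
\]
The integral of the error against $dr/r$ over $[r_k^-,r_k^+]$ is $o(m_k)$. Variation of constants completes the proof.
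\end{proof}

\subsection{Graded arrays of balls}

Place a ball of radius $\beta\in[1/8,3/8]$ and conductivity $2$ at the center of $Y$, in a matrix of conductivity $1$. By symmetry, the effective matrix is $a_*(\beta)I$, and $M^i$ is unchanged when a coordinate of $\xi$ changes sign. Transporting the cell problem by a smooth family of diffeomorphisms shows that $a_*$ is smooth.

Use the minimizer for radius $\beta$ as a trial field for a smaller radius $\beta'$. This gives $a_*(\beta)-a_*(\beta')\ge\int|Pe_1|^2$, with the integral taken over the shell between the two spheres. Hence $a_*'(\beta)$ is at least the integral over the sphere of the inner trace of $|Pe_1|^2$. This is positive, because $Pe_1$ is harmonic in the ball, continuous up to its boundary, and nonzero by \eqref{Mprop}.

Put $a_0=a_*(1/4)$. Every function $a(x)$ uniformly close to $a_0$ is thus the effective conductivity of a graded array of balls, whose radius is a smooth function of $a(x)$. For this array the left side of (H1) is at most $C|a(x)-a(x')|$.

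\begin{proof}[Proof of Theorem \ref{necessary}]
Let $\Omega=(-3,3)^d$. As blocks take the grid cubes of side $h_k'=\lfloor n_k/k\rfloor/n_k\in[h/2,h]$, which consist of whole cells. Choose $c>0$ and a sequence $k_j$ with $\omega(1/k_j)\log n_{k_j}\ge c$, increasing so fast that
\begin{equation}\label{sparse}
2^{jd}\gamma_{k_j}\to0,\qquad j/\log k_j\to0 .
\end{equation}
For small $\tau>0$, put $\delta_j=\tau/\log n_{k_j}\le(\tau/c)\,\omega(1/k_j)$.

Define $b_j:\R\to[0,1]$ to be the tent function of height one on each grid interval of length $h'_{k_j}$ contained in $[2^{-j},2^{1-j}]$, and zero elsewhere. Set
\[
a(x)=a_0+\sum_j\delta_jb_j(x_1).
\]
The supports of the $b_j$ have disjoint interiors. By concavity of $\omega$,
\[
|a(x)-a(x')|\le\sup_j\delta_j\min(1,4k_j|x-x'|)\le(4\tau/c)\,\omega(|x-x'|).
\]
So for small $\tau$, the corresponding array of balls satisfies (H1).

Let $u^H=g_1\big(\int_0^{x_1}a^{-1}\big)\,g_2(x_2,\dots,x_d)$. Here $g_1$ and $g_2$ are smooth with small supports, and $g_1=1$, $g_2=x_2$ near the origin. Then
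\[
f=-\dv(a\nabla u^H)=-a^{-1}g_1''g_2-ag_1\Delta g_2
\]
is bounded, and $\nabla u^H=e_2$ near the origin.

For $k=k_j$, let $x_k$ be a grid vertex nearest to $\frac32\,2^{-j}e_1$, and let $R_j=2^{-j-2}$. For large $j$, each block meeting $B(x_k,R_j)$ contains a point where $a=a_0$ and a point where $a=a_0+\delta_j$. Sample at the second point if the block lies in $x_k+\{y_1\ge0,\ y_2\ge0\}$, and at the first otherwise. Sample all other blocks at arbitrary points of those blocks. In $B(x_k,R_j)$ we then have
\[
H_k=a_0I+\tfrac14\delta_j(1+\sigma_1)(1+\sigma_2)I ,
\]
and \eqref{Riso} gives $\RR=J_{12}/(2\pi a_0)$.

Lemma \ref{rate}, \eqref{sparse} and \eqref{kernel} give $\xi_k(r_k)=e_2+o(m_k)$ for intermediate $r_k\ge R_j$. For intermediate $r_k\le R_j$, Lemma \ref{corner} gives $\xi_k(r_k)=e^{t\RR}e_2+o(m_k)$ along any subsequence on which $\delta_j\log(R_j/r_k)\to t$. We always have $t\in[0,\tau]$, and $t=\tau$ if $r_k\le\e\log n_k$. Thus Lemma \ref{close} applies along $k_j$, with $x=0$ and
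\[
p=e^{\tau\RR}e_2=(\sinh s)\,e_1+(\cosh s)\,e_2,\qquad s=\tau/(2\pi a_0).
\]
By convexity and reflection symmetry, $M^i(0,p)\ge(\cosh s)M^i(0,e_2)>M^i(0,e_2)$. Let $S$ be a ball about the origin so small that $\sup_{y\in S}M^i(y,\nabla u^H(y))<M^i(0,p)$ for $i=1,2$. The theorem follows from \eqref{low}.
\end{proof}

\section{Local representation formulas at the critical scaling}

We now find the formula that replaces \eqref{formula} for smooth gradations. Assume (P), let $\omega(t)=Ct$, and let $n_k/k$ be an integer tending to infinity. The blocks are the cubes $h(m+Y)$, $m\in\mathbb Z^d$. Their sample points are $hz(m)$, where $z(m)-m$ is periodic with respect to a sublattice of finite index. Near $\partial\Omega$, any choice satisfying (H3) is allowed. Several cubes may share a sample point, so periodic tilings by unions of cubes are included.

For a face $F$ of the unit grid, of any dimension, let $c_F$ be its center. We define a scale $\delta_k$ and matrices $R_F(x)$ in two cases.
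\begin{itemize}
\item[(A)] $A^H\in C^1(\Omega)$. Put $\delta_k=1/k$ and $R_F(x)=\RR[A^H(x),B_F]$, where for $|\theta|=1$
\[
B_F(\theta)=\big((z(m)-c_F)\cdot\nabla\big)A^H(x)\quad\text{if }c_F+\theta/4\in m+Y .
\]
\item[(B)] $A^H=aI$ with $a\in C^2(\Omega)$, and every cube is sampled at its center. Put $\delta_k=1/k^2$ and
\[
R_F(x)=\frac1{2\pi}\sum_{j<l,\ e_j,e_l\perp F}\partial_j\partial_l\log a(x)\,J_{jl}.
\]
\end{itemize}
In both cases $R_F=0$ when $\dim F\ge d-1$. For central sampling all the matrices in (A) vanish, and (B) describes the next order.

\begin{theorem}\label{critical}
In either case, suppose $\delta_k\log n_k\to\tau<\infty$. For every open $S\Subset\Omega$,
\begin{equation}\label{critformula}
\lim_{k\to\infty}\|\chi^i_k\nabla u_k\|_{L^\infty(S)}
=\sup M^i\Big(x,\,e^{t_{d-2}R_{F_{d-2}}(x)}\cdots e^{t_0R_{F_0}(x)}\nabla u^H(x)\Big).
\end{equation}
The supremum is over $x\in S$, chains of faces $F_0\subset\dots\subset F_{d-2}$ with $\dim F_j=j$, and real numbers $t_j\ge0$ with $\sum t_j\le\tau$. If $\tau=\infty$, the right side is a lower bound for the limit inferior.
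\end{theorem}

\begin{corollary}\label{false}
The conjecture of \cite{LM} is false in every dimension $d\ge2$, even for a smoothly graded array of balls, a smooth load, and cubic blocks sampled at their centers. The left side of \eqref{formula} can be infinite while the right side is finite.
\end{corollary}

\begin{proof}
Take $a=a_0e^{\mu x_1x_2}$ with $\mu>0$ small. Let $u^H\in C_c^\infty(\Omega)$ equal $x_1+x_2$ on $S$, and put $f=-\dv(a\nabla u^H)$. In case (B), $R_F=\frac\mu{2\pi}J_{12}$ if $e_1,e_2\perp F$, and $R_F=0$ otherwise. Since $J_{12}(e_1+e_2)=e_1+e_2$, Theorem \ref{critical} gives \eqref{example}. The normalization of \cite{LM}, in which blocks have diameter at most $1/k$, is met after replacing $k$ by $\lfloor k/\sqrt d\rfloor$.
\end{proof}

For an example of case (A), take $d=2$ and $A^H=aI$. Group the squares into $2\times1$ bricks, with successive rows shifted by one square, and sample each brick at its center. By \eqref{Riso}, the two kinds of vertex give $R_F=\pm\pi^{-1}(\partial_1\log a)J_{12}$. For this partition, amplification appears as soon as $\log n_k$ is of order $k$.

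\begin{proof}[Proof of Theorem \ref{critical}]
We first check the expansion required by Lemma \ref{corner}. Consider faces $hF$ tending to a point $x\in\Omega$, with $F$ fixed modulo the sublattice. Let $\bar A_k=A^H(hc_F)$, and let $H_k$ list the effective matrices of the cubes adjacent to $hF$. In case (A), Taylor's formula gives $H_k=\bar A_k+h(B_F+o(1))$.

In case (B), the sample points are $hc_F+\frac h2\sum_{e_j\perp F}\sigma_je_j$. Expanding $\log a$ to second order at $hc_F$ gives
\[
H_k=\bar A_k\prod_{e_j\perp F}\exp\Big(\frac h2\sigma_j\partial_j\log a+\frac{h^2}8\partial_j^2\log a\Big)+h^2(B+o(1)),
\]
where
\[
B=\frac{a(x)}4\sum_{j<l,\ e_j,e_l\perp F}\sigma_j\sigma_l\,\partial_j\partial_l\log a(x)\,I .
\]
By \eqref{Riso}, $\RR[a(x)I,B]=R_F(x)$.

Next let $x_k\to x\in\Omega$. Let $hv_k$ be a nearest grid vertex, and write $x_k=hv_k+y$. Along a subsequence we may fix the class of $v_k$ modulo the sublattice, the signs of the $y_j$, and the order of the $|y_j|$. A zero coordinate is given either sign. Number the coordinates so that $|y_1|\ge\dots\ge|y_d|$. For $0\le j\le d$, let $F_j$ be the face spanned at $v_k$ by $(\sgn y_1)e_1,\dots,(\sgn y_j)e_j$. Put
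\[
x_k^{(j)}=hv_k+(y_1,\dots,y_j,0,\dots,0),\qquad\varrho_0=h,\quad\varrho_j=|y_j|\ \ (1\le j\le d),\quad\varrho_{d+1}=0 .
\]
Then $|x_k^{(j)}-x_k|\le\sqrt d\,\varrho_{j+1}$. Also, each orthant of $B(x_k^{(j)},\varrho_j)$ lies in a single cube adjacent to $hF_j$.

By \eqref{dini}, $\xi_k(r_k)=\nabla u^H(x)+o(m_k)$ for intermediate $r_k\ge h$. For intermediate $r_k\le h$, pass to a subsequence along which the limits
\begin{equation}\label{times}
t_j=\lim_{k\to\infty}\delta_k\log\frac{\max(\varrho_j,r_k)}{\max(\varrho_{j+1},r_k)},\qquad0\le j\le d-1,
\end{equation}
exist. Their sum is at most $\tau$. Suppose they are finite. For $j=0,\dots,d$ in turn, apply Lemma \ref{corner} with center $x_k^{(j)}$, between the radii $\max(\varrho_{j+1},r_k)$ and $\max(\varrho_j,r_k)$. Either these radii coincide and there is nothing to do, or the larger one is $\varrho_j$. For $j=d$ the matrix $H_k$ is constant, and we use the lemma with $\bar A_k=H_k$, $B=0$ and $1/\log n_k$ in place of $\delta_k$. The result is
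\begin{equation}\label{product}
\xi_k(r_k)=e^{t_{d-2}R_{F_{d-2}}(x)}\cdots e^{t_0R_{F_0}(x)}\nabla u^H(x)+o(m_k).
\end{equation}

Now suppose that the limits \eqref{times} with $\e$ in place of $r_k$ exist and are finite. They bound the limits obtained for any intermediate $r_k\le h$, so \eqref{product} gives hypothesis (i) of Lemma \ref{close}. They equal the limits obtained for $r_k\le\min(h,k\e)$, because $\delta_k\log k\to0$. So hypothesis (ii) holds, with $p$ the corresponding vector in \eqref{product}.

If $\tau<\infty$, this applies to a subsequence of any sequence $x_k\in S$. Choose the points to realize the limit superior. Then \eqref{up} and continuity in $x$ give the upper bound in \eqref{critformula}.

Conversely, let $\tau\le\infty$, and fix $x\in S$, a chain of faces, and admissible $t_0,\dots,t_{d-2}$. Put $t_{d-1}=0$. Choose vertices $hv_k\to x$ in the class of $F_0$, and choose the order and signs of the coordinates according to the chain. Set
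\[
|y_j|=\frac h2\exp\big(-(t_0+\dots+t_{j-1})/\delta_k\big),\qquad1\le j\le d .
\]
The limits \eqref{times} with $\e$ in place of $r_k$ are then the prescribed $t_j$. The lower bound follows from \eqref{low}.
\end{proof}

\section{Gradient constrained design for graded materials}

The design scheme of \cite{LS} and \cite[\S6]{LM} optimizes over Lipschitz gradations subject to $\|\MM^i(\nabla u^H)\|_{L^\infty(S)}\le K$. For the composite built from the optimal design, it guarantees the constraint asymptotically, outside sets of small measure. Suppose the design satisfies (H1) with $\omega(t)=Ct$ and (H2), and is built according to (H3) and (P). Theorem \ref{main} then gives
\[
\|\chi^i_k\nabla u_k\|_{L^\infty(S)}\le K+o(1)
\]
along the whole sequence, with no exceptional set, provided $\log n_k=o(k)$. For $C^2$ isotropic effective conductivities and centrally sampled cubes, $\log n_k=o(k^2)$ suffices by Theorem \ref{critical}. At the critical scalings, the quantity to be constrained is the right side of \eqref{critformula}.

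\section*{Appendix}

We prove \eqref{Mprop}. By (H1), the boundedness of $P$, and the energy estimate for the cell problem,
\[
\|\chi^i(x,\cdot)P(x,\cdot)-\chi^i(x',\cdot)P(x',\cdot)\|_{L^2(Y)}\le C\omega(|x-x'|)^{1/2}.
\]
Let $|\xi|=1$ and $s<\rho/2$, and let $y$ be an interior point of phase $i$ in the configuration at $x$. By \eqref{schauder}, $|P(x,\cdot)\xi|\ge|P(x,y)\xi|-Cs^\kappa$ on a subset of that phase in $B(y,s)$ of measure at least $cs^d$. Take root mean squares over this subset, and then the supremum over $y$. This gives
\[
M^i(x',\xi)\ge M^i(x,\xi)-Cs^\kappa-Cs^{-d/2}\omega(|x-x'|)^{1/2}.
\]
Exchanging $x$ and $x'$ proves continuity in $x$. Continuity in $\xi$ is uniform, since $P$ is bounded.

Suppose $M^i(x,\xi)=0$. Let $w$ satisfy $\nabla w=P(x,\cdot)\xi$, and let $U$ be the set of points near which $w$ is constant. By (H2), $U$ is a nonempty open set. A point of $\overline U$ has a connected neighborhood that the interface divides into at most two connected parts. The function $w$ is analytic in each part, and so it is constant in one of them. The coefficient there can be changed without affecting the equation. Hence $w$ solves a constant coefficient equation in the whole neighborhood, and is constant in it by analyticity.

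Thus $U=\R^d$ and $\xi=\int_YP\xi\,dy=0$. Compactness and homogeneity now give $M^i(x,\xi)\ge c|\xi|$.

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{CV} Y. Capdeboscq and M. Vogelius, A general representation formula for boundary voltage perturbations caused by internal conductivity inhomogeneities of low volume fraction, M2AN Math. Model. Numer. Anal. 37 (2003), 159--173.

\bibitem{DK} H. Dong and S. Kim, On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators, Comm. Partial Differential Equations 42 (2017), 417--435.

\bibitem{Groger} K. Gr\"oger, A $W^{1,p}$-estimate for solutions to mixed boundary value problems for second order elliptic differential equations, Math. Ann. 283 (1989), 679--687.

\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, Pathological solutions to elliptic problems in divergence form with continuous coefficients, C. R. Math. Acad. Sci. Paris 347 (2009), 773--778.

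\bibitem{JR} M. Josien and C. Raithel, Quantitative homogenization for the case of an interface between two heterogeneous media, arXiv:1912.00724.

\bibitem{JRS} M. Josien, C. Raithel and M. Sch\"affner, Stochastic homogenization and geometric singularities: a study on corners, arXiv:2201.09938.

\bibitem{Kellogg} R. B. Kellogg, On the Poisson equation with intersecting interfaces, Applicable Anal. 4 (1974), 101--129.

\bibitem{LN} Y. Y. Li and L. Nirenberg, Estimates for elliptic systems from composite material, Comm. Pure Appl. Math. 56 (2003), 892--925.

\bibitem{LV} Y. Y. Li and M. Vogelius, Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients, Arch. Ration. Mech. Anal. 153 (2000), 91--151.

\bibitem{Lipton} R. Lipton, Assessment of the local stress state through macroscopic variables, Phil. Trans. R. Soc. Lond. A 361 (2003), 921--946.

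\bibitem{LM} R. Lipton and T. Mengesha, Representation formulas for $L^\infty$ norms of weakly convergent sequences of gradient fields in homogenization, ESAIM Math. Model. Numer. Anal. 46 (2012), 1121--1146. Section numbers refer to arXiv:1009.4429.

\bibitem{LS} R. Lipton and M. Stuebner, Optimization of composite structures subject to local stress constraints, Comput. Methods Appl. Mech. Engrg. 196 (2006), 66--75.

\bibitem{MM} V. Maz'ya and R. McOwen, Differentiability of solutions to second-order elliptic equations via dynamical systems, J. Differential Equations 250 (2011), 1137--1168.

\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

\bibitem{MS} J. Moser and M. Struwe, On a Liouville-type theorem for linear and nonlinear elliptic differential equations on a torus, Bol. Soc. Brasil. Mat. 23 (1992), 1--20.

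\bibitem{MT} F. Murat and L. Tartar, H-convergence, in Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{NSX} W. Niu, Z. Shen and Y. Xu, Quantitative estimates in reiterated homogenization, J. Funct. Anal. 279 (2020), 108759.

\bibitem{Senik} N. N. Senik, Homogenization for piecewise locally periodic problems on a domain, arXiv:2611.38763.

\bibitem{SXZ} Z. Shen, Y. Xu and J. Zhuge, Quantitative homogenization of elliptic equations with infinitely many scales, arXiv:2605.02561.

\bibitem{Zhuge} J. Zhuge, Regularity of a transmission problem and periodic homogenization, arXiv:2008.06797.

\end{thebibliography}

\end{document}
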